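\documentclass[a4paper,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{S}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\peak}{\mathrm{peak}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\EXP}{\ensuremath{\mathrm{EXPTIME}}}
\renewcommand{\phi}{\varphi}
\newenvironment{proofof}[1]
 {\begin{trivlist}\item[\hskip\labelsep{\bf Proof of #1.}]}
 {\qed\end{trivlist}}

\title{The Complexity of Satisfiability for Game Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Game logic extends PDL from programs to determined two-player games, and
is itself contained in the monotone $\mu$-calculus. Over their standard
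neighbourhood semantics, satisfiability for these two logics is known to
lie between \NP{} and \EXP. We (1) prove that it is $\Pi^p_2$-complete for
both, also under global assumptions, and $\Sigma^p_3$-complete in the
presence of the universal modality, and (2) show that all these problems
become \NP-complete when the alternation depth is at most logarithmic. The
size of a smallest model is, in the worst case, exponential in the
alternation depth and polynomial otherwise. The proofs are based on the
syntax graphs of Hansen, Kupke, Marti and Venema. We turn the acceptance
game of such a graph into a satisfiability game whose winning condition is
a conjunction of just two parity conditions.
\end{abstract}

\section{Introduction}

Parikh proposed game logic~\cite{Par85} in order to reason about what a
player can achieve in a game that has been assembled from simpler games.
Its language is that of PDL with one more operation, the dual, which
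exchanges the two players. Its models are monotone neighbourhood models,
where an atomic game consists of one player naming a set of states and the
other picking a member of it. Since dual and iteration can be nested
freely, game logic reaches every level of the fixpoint alternation
hierarchy~\cite{Ber03}. A translation into the modal $\mu$-calculus places
its satisfiability problem in \EXP~\cite{Par85,PP03}, and the same bound
holds for the larger monotone $\mu$-calculus~\cite{CKP11,HS22}. Over Kripke
models this bound is tight, because PDL is \EXP-hard~\cite{FL79}. That
argument says nothing about the neighbourhood semantics, for which basic
modal logic is only \NP-complete~\cite{Var89}. The strongest earlier result
that we know of is due to Hausmann and Schr\"oder~\cite{HS20}, who obtain
\NP-completeness and polynomial models for the alternation-free fragments,
with the universal modality. For the full logics, the gap between \NP{} and
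\EXP{} has remained open.

This paper closes the gap, and the answer lies at neither end of it unless
complexity classes collapse. Satisfiability for game logic and for the
monotone $\mu$-calculus is complete for the class $\Pi^p_2$ at the second
level of the polynomial hierarchy. The upper bound allows global
assumptions and unguarded formulas, and the lower bound uses a single
atomic game. Adding the universal modality makes the problem
$\Sigma^p_3$-complete. We also locate the source of this hardness. A
satisfiable formula of length $\ell$ and alternation depth $k$ has a model
with $O(\ell^2)\cdot 2^{O(k)}$ states, and the exponential dependence on
$k$ is unavoidable. The \NP{} bound and the polynomial model property
of~\cite{HS20} extend to logarithmic alternation depth, whereas the latter
property fails for full game logic.

Our starting point is the work of Hansen, Kupke, Marti and
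Venema~\cite{HKMV17}, who represent formulas by \emph{syntax graphs} and
evaluate these by parity games on neighbourhood models. They use this view
to study expressive power. We derive from it a satisfiability game in the
style of Niwi\'nski and Walukiewicz~\cite{NW96}. Only two vertices survive
a modal step, a fact that also underlies~\cite{Var89,HS20}, so a whole
round of our game is summarised by a $2\times2$ matrix of priorities. The
traces through a sequence of such matrices may split and merge. We show
that an automaton with quadratically many states nevertheless reduces them
to two sequences of priorities. Its construction adapts the lexicographic
comparison of runs used for B\"uchi automata~\cite{MS95,FKVW15}. A small
Rabin automaton could also be extracted from the nested history trees of
Schewe and Varghese~\cite{SV14}, which branch at most once when there are
two states; having exactly two parity conditions is what gives our bound
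on model size. The player who refutes satisfiability now has a positional
strategy, and the set of steps that it uses is a short certificate. Filiot,
Joseph, P\'erez and Sunny~\cite{FJPS26} compress strategies for a similar
purpose in games with symbolic transitions. For the lower bound we take
the idea of playing two parity conditions against each other from
Chatterjee, Henzinger and Piterman~\cite{CHP07}, and that of expressing
parity by nested iterations from Berwanger~\cite{Ber03}.

Section~\ref{sec:prelim} fixes the logics, the games and the syntax graphs.
Section~\ref{sec:sat} presents the satisfiability game, and
Section~\ref{sec:traces} simplifies its winning condition.
Section~\ref{sec:complexity} derives the upper and lower bounds, which are
collected in Theorem~\ref{thm:main}. Full proofs can be found in the
appendix.

\section{Game Logic and Syntax Graphs}\label{sec:prelim}

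The material in this section is known, and our notation is close to that
of~\cite{HKMV17}.

\subsection{Game Logic}

\begin{definition}
Let $p$ range over proposition letters and $g$ over atomic games. Formulas
and games are given by
\begin{align*}
\phi &::= p \mid \neg\phi \mid \phi\land\phi \mid \phi\lor\phi
       \mid \diam{\alpha}\phi,\\
\alpha &::= g \mid \alpha^d \mid \alpha\cup\alpha \mid \alpha\cap\alpha
       \mid \alpha;\alpha \mid \alpha^* \mid \alpha^\times
       \mid \phi? \mid \phi!\,.
\end{align*}
A \emph{game model} $\M=(S,\gamma,\Upsilon)$ has a set $S$ of states, a set
$\Upsilon(p)\subseteq S$ for each $p$, and for each $g$ and $s\in S$ an
upward closed family $\gamma(g)(s)$ of subsets of $S$, called
\emph{neighbourhoods}. A formula denotes a subset of $S$, and a game a
monotone map on subsets. We put $\sem p=\Upsilon(p)$ and
$\sem{\diam\alpha\phi}=\sem\alpha(\sem\phi)$, read the Boolean connectives
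as usual, and let
\begin{align*}
\sem g(U)&=\{s\mid U\in\gamma(g)(s)\}, &
\sem{\alpha^d}(U)&=S\setminus\sem\alpha(S\setminus U),\\
\sem{\alpha\cup\beta}(U)&=\sem\alpha(U)\cup\sem\beta(U), &
\sem{\alpha\cap\beta}(U)&=\sem\alpha(U)\cap\sem\beta(U),\\
\sem{\alpha^*}(U)&=\mathrm{lfp}\,X.\;U\cup\sem\alpha(X), &
\sem{\alpha^\times}(U)&=\mathrm{gfp}\,X.\;U\cap\sem\alpha(X),\\
\sem{\phi?}(U)&=\sem\phi\cap U, &
\sem{\phi!}(U)&=\sem\phi\cup U,\\
\sem{\alpha;\beta}(U)&=\sem\alpha(\sem\beta(U)).
\end{align*}
\end{definition}

The operations $\cap$, $^\times$ and $!$ are definable from the others at
linear cost, so including them does not affect complexity. We write $\top$
for $p\lor\neg p$. By pushing negations and duals inwards, a formula can be
brought into \emph{dual and negation normal form} (DNNF), where they apply
only to letters and atomic games. This too has linear cost.

An occurrence of an iteration is \emph{nested} in another if it lies in the
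body of the latter, but not inside a test of that body. The
\emph{alternation depth} of a formula is the largest length of a sequence
of iterations in its DNNF, each nested in the next, in which $^*$ and
$^\times$ alternate.

The \emph{monotone $\mu$-calculus} builds formulas from literals and
variables by $\land$, $\lor$, $\diam g$, $\diam{g^d}$ and the binders $\mu$
and $\nu$. It is interpreted on the same models, and has the usual notion
of alternation depth~\cite{Wil01}. Closed formulas are negated by
dualising. Variables need not be guarded.

In either logic, $\phi$ is \emph{satisfiable under the global assumption}
$\theta$ if some model has $\sem\theta=S$ and $\sem\phi\neq\emptyset$. Plain
satisfiability is the case $\theta=\top$. The \emph{universal modality}
adds formulas $\All\psi$, with $\psi$ closed, and their negations. Here
$\sem{\All\psi}$ is $S$ if $\sem\psi=S$, and empty otherwise.

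\subsection{Game Preliminaries}

A bounded infinite sequence of natural numbers is \emph{even} or \emph{odd}
according to the parity of its limit superior. In a graph whose vertices or
edges carry priorities, the priority of a finite path is the largest one on
it. A \emph{cycle} is a path with at least one edge that ends where it
starts. It may repeat vertices and edges.

We consider two-player games on graphs, in which a player who cannot move
loses. In a \emph{parity game} every position has one of finitely many
priorities, and the first player wins an infinite play if its sequence of
priorities is even. In a \emph{double parity game} every position has a
pair of priorities, and the first player needs both sequences to be even.
A strategy is \emph{positional} if it looks only at the current position.
We use the following facts.
\begin{description}
\item[(G1)] In a parity game, on a board of any size, every position is
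winning for one of the players. Each player has one positional strategy
that wins from all of that player's winning positions~\cite{EJ91,Zie98}.
\item[(G2)] From any position of a finite double parity game, either the
first player has a winning strategy or the second player has a positional
one. This holds whenever the objective of the second player is a Rabin
condition~\cite{Kla94,Zie98}, and a disjunction of parity conditions is a
Rabin condition.
\item[(G3)] One can decide in polynomial time whether a finite graph has a
cycle with a given priority, or a given pair of priorities. It suffices to
delete everything that exceeds a given value and to inspect the strongly
connected components.
\end{description}

\subsection{Syntax Graphs}

\begin{definition}
A \emph{syntax graph} $\G=(V,E,L,\Omega)$ is a finite directed graph with a
priority function $\Omega\colon V\to\omega$ and a labelling $L$. A vertex is
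labelled by a literal and has no successor, or by $\land$ or $\lor$ and has
one or two successors, or by some $\diam g$ or $\diam{g^d}$ and has exactly
one. The successor of such a modal vertex $v$ is written $v^+$.

The \emph{acceptance game} of $\G$ on a model $\M$ is the parity game of
Fig.~\ref{fig:acc}, with Eloise ($\exists$) as first and Abelard
($\forall$) as second player. A position $(v,s)$ has priority $\Omega(v)$,
and a position $(v,U)$ has priority $0$. The vertex $v$ is \emph{true} at
$s$ if Eloise wins from $(v,s)$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|c|l|}
\hline
Position & $L(v)$ & Player & Moves\\
\hline\hline
$(v,s)$ & literal true at $s$ & $\forall$ & none\\
$(v,s)$ & literal false at $s$ & $\exists$ & none\\
$(v,s)$ & $\lor$ & $\exists$ & $(w,s)$ with $w\in E(v)$\\
$(v,s)$ & $\land$ & $\forall$ & $(w,s)$ with $w\in E(v)$\\
$(v,s)$ & $\diam g$ & $\exists$ & $(v,U)$ with $U\in\gamma(g)(s)$\\
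$(v,U)$ & $\diam g$ & $\forall$ & $(v^+,s')$ with $s'\in U$\\
$(v,s)$ & $\diam{g^d}$ & $\forall$ & $(v,U)$ with $U\in\gamma(g)(s)$\\
$(v,U)$ & $\diam{g^d}$ & $\exists$ & $(v^+,s')$ with $s'\in U$\\
\hline
\end{tabular}
\caption{The acceptance game.}\label{fig:acc}
\end{figure}

This differs from~\cite{HKMV17} only in that $\Omega$ is total and a
Boolean vertex may have a single successor.

\begin{proposition}[\cite{HKMV17,Wil01}]\label{prop:graph}
Let $\phi$ be a formula of game logic, or a closed formula of the monotone
$\mu$-calculus, of length $\ell$ and alternation depth $k$. One can compute
in polynomial time a syntax graph with $O(\ell)$ vertices and priorities
in $O(k)$, and a vertex of it that is true at the same states as $\phi$ in
every model.
\end{proposition}

An \emph{instance} is a syntax graph with two distinguished vertices $v_I$
and $v_A$. A \emph{model} of the instance makes $v_I$ true somewhere and
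$v_A$ true everywhere, and the instance is \emph{satisfiable} if it has a
model. By Proposition~\ref{prop:graph} this covers satisfiability under a
global assumption in both logics.

We now fix an instance. Let $n=|V|$, and let $D$ be the least even number
greater than all priorities. If some priority $j\geq1$ is unused, lowering
all larger ones by $2$ changes the winner of no play. We may therefore
assume $D\leq n+2$.

\section{A Satisfiability Game for Syntax Graphs}\label{sec:sat}

In this section we remove the model from the acceptance game. One player,
Builder, describes how Eloise plays within a single state. His opponent,
Refuter, decides which modal requirements are to be examined next.

\subsection{Definition of the Satisfiability Game}

\begin{definition}
A \emph{local strategy} $c$ selects a successor of every $\lor$-vertex. The
graph $\G_c$ consists of the selected edges and all edges that leave
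$\land$-vertices. For a pair $u=(u_1,u_2)\in V^2$, let $H(u,c)$ be the set of
vertices reachable in $\G_c$ from $u_1$, $u_2$ or $v_A$, including these
three. We call $c$ \emph{admissible} for $u$ if
\begin{enumerate}
\item no two vertices of $H(u,c)$ carry complementary literals, and
\item every cycle of $\G_c$ in $H(u,c)$ has even priority.
\end{enumerate}
A \emph{challenge} to $(u,c)$ is a pair $w=(w_1,w_2)\in H(u,c)^2$ such that
$L(w_1)=\diam g$ and $L(w_2)=\diam{g^d}$ for some $g$. We put
$w^+=(w_1^+,w_2^+)$.
\end{definition}

Many paths may lead from $u_i$ to $w_j$, but only the one that is worst for
Eloise matters. We compare priorities in the reward order~\cite{VJ00}
\[
\cdots\prec5\prec3\prec1\prec0\prec2\prec4\prec\cdots.
\]

\begin{definition}
A \emph{matrix} is a map $M\colon\{1,2\}^2\to\{0,\dots,D\}$. A \emph{trace}
of a word $M_0M_1\cdots$ of matrices is a sequence $i_0i_1\cdots$ over
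$\{1,2\}$. It is \emph{odd} if the sequence $M_t(i_t,i_{t+1})$,
$t\in\omega$, is odd.

For a challenge $w$ to $(u,c)$, the entry $(i,j)$ of the matrix $M[u,c,w]$
is the $\prec$-least priority of a path from $u_i$ to $w_j$ in $\G_c$, end
points included. If there is no such path, the entry is $D$.
\end{definition}

An odd trace meets the value $D$ only finitely often. Note also that
changing a finite prefix of a word does not affect whether it has an odd
trace. Admissibility and $M[u,c,w]$ can be computed in polynomial time, by
(G3) and by reachability among the vertices up to each priority.

\begin{definition}
The \emph{satisfiability game} starts at the pair $(v_I,v_I)$. At a pair
$u$, Builder picks a local strategy $c$ that is admissible for $u$, and
Refuter picks a challenge $w$ to $(u,c)$. This round produces the matrix
$M[u,c,w]$, and the next round starts at $w^+$. Builder wins an infinite
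play if the word it produces has no odd trace.
\end{definition}

\subsection{Adequacy of the Satisfiability Game}

\begin{lemma}\label{lem:tostrategy}
If the instance is satisfiable, then Builder has a winning strategy.
\end{lemma}

Builder copies a positional strategy of Eloise. When challenged, he takes
the neighbourhood that she plays at $w_1$ and presents it to her at $w_2$.
Her answer is a state at which both $w_1^+$ and $w_2^+$ are true. For the
converse it is convenient to present strategies as graphs.

\begin{definition}
A \emph{tableau} is a set $X$ with a root. Each $x\in X$ comes with a pair
$u^x$, a local strategy $c^x$ admissible for $u^x$, and for every challenge
$w$ to $(u^x,c^x)$ an element $x\cdot w$ with $u^{x\cdot w}=w^+$. The pair of
the root is $(v_I,v_I)$. We draw an edge labelled $M[u^x,c^x,w]$ from $x$ to
$x\cdot w$, and call the tableau \emph{good} if no infinite path spells a
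word with an odd trace.
\end{definition}

\begin{lemma}\label{lem:tomodel}
If $X$ is a good tableau, then the instance has a model whose set of states
is $X$.
\end{lemma}

The finite sequences of rounds that agree with a winning strategy of
Builder form a good tableau. Together, the two lemmas therefore give:

\begin{theorem}\label{thm:adequacy}
The instance is satisfiable iff Builder has a winning strategy in the
satisfiability game.
\end{theorem}

\section{Traces of Width Two}\label{sec:traces}

We would like to apply (G2) to Refuter, but her objective is not yet of the
right kind.

\begin{example}
Let $A(1,2)=B(2,1)=1$, and let all other entries of $A$ and $B$ be $2$. Then
$(AB)^\omega$ has an odd trace, while $A^\omega$, $B^\omega$ and
$(AABB)^\omega$ have none. So the winner is not determined by the set of
matrices that occur infinitely often.
\end{example}

We proceed in two steps. First we discard edges until traces can no longer
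merge. The resulting tree has at most two infinite branches, and we then
follow these with a small automaton.

\subsection{From Traces to Branches}

Fix a word $M_0M_1\cdots$. Its \emph{trace graph} has a root and
\emph{nodes} $(t,i)\in\omega\times\{1,2\}$, which we order
lexicographically by $<$. Edges of priority $0$ lead from the root to
$(0,1)$ and $(0,2)$, and an edge $e^t_{ij}$ of priority $M_t(i,j)$ leads
from $(t,i)$ to $(t+1,j)$. In this section paths are sequences of edges.

\begin{definition}
A priority $p$ \emph{erases} a priority $q$ if $p>q$, or if $p=q$ is even.
An edge of a finite path \emph{survives} if its priority is not erased by
that of a later edge. The \emph{mark} of an edge is the pair $(p,y)$ of its
priority and its target. The \emph{key} of a finite path $\pi$ is the
sequence $\key(\pi)$ of the marks of its surviving edges. If $\pi$ is not
empty, the first of these marks is called $\peak(\pi)$.

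We let $(p,y)\prec(q,z)$ if $p\prec q$, or if $p=q$ and $y<z$. We add a
\emph{blank} above all marks of odd priority and below all marks of even
priority. Keys are padded with infinitely many blanks and ordered
lexicographically.
\end{definition}

Priorities never increase along a key. The peak belongs to an edge of
maximal priority, namely the first such edge if that priority is odd, and
the last one if it is even.

\begin{example}
A path with priorities $1,3,2,3,2,1,2,1,1$ and targets $y_1,\dots,y_9$ has
the key $(3,y_2)(3,y_4)(2,y_7)(1,y_8)(1,y_9)$.
\end{example}

\begin{definition}
We choose a path $\pi_y$ from the root to each node $y$. For $y=(0,i)$ there
is only one. For $y=(t+1,j)$ we take whichever of $\pi_{(t,1)}e^t_{1j}$ and
$\pi_{(t,2)}e^t_{2j}$ has the smaller key, and the former if the keys are
equal. The chosen paths form a tree $T$.
\end{definition}

\begin{lemma}\label{lem:branch}
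The word has an odd trace iff $T$ has an infinite branch whose sequence of
priorities is odd.
\end{lemma}

Along an odd trace, suitably truncated keys of the chosen paths decrease
infinitely often. They converge to an infinite sequence of marks, and these
marks lie on the required branch.

\subsection{From Branches to Automata}

Keys can be arbitrarily long. However, two paths can be compared by looking
at one mark from each, taken after the point where they part.

\begin{lemma}\label{lem:peak}
Let $\sigma$ and $\sigma'$ be non-empty paths that start where $\pi$ ends.
If $\peak(\sigma)\prec\peak(\sigma')$, then
$\key(\pi\sigma)\prec\key(\pi\sigma')$.
\end{lemma}

\begin{theorem}\label{thm:automaton}
There is a deterministic automaton with $4(D+1)^2$ states that reads
matrices and emits a pair from $\{0,\dots,2D\}^2$ on each transition, such
that a word has no odd trace iff both emitted sequences are even. Its
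transitions can be computed in time polynomial in $D$.
\end{theorem}

The automaton remembers the priorities of two peaks, their order, and which
path is which. While both paths continue, it reports one in each
coordinate. When one dies, it reports the peak priority of the other in
both coordinates, raised by $D$. A single parity condition can be had at an
exponential price, by means of a latest appearance record~\cite{GH82}.

\begin{corollary}\label{cor:parity}
There is a deterministic automaton with at most $4(D+1)^2\,16^D$ states
that emits one priority on each transition, such that a word has no odd
trace iff the emitted sequence is even. Its transitions can be computed in
time polynomial in $D$.
\end{corollary}

\section{The Complexity of Game Logic}\label{sec:complexity}

We first obtain upper bounds for arbitrary syntax graphs, and then show
that formulas of game logic already attain them.

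\subsection{From Strategies to Certificates}

We run the automaton of Theorem~\ref{thm:automaton} alongside the
satisfiability game. Let $Q$ be its set of states and $q_I$ its initial
state. Put $P=V^2\times Q$ and $z_I=((v_I,v_I),q_I)$. For $z=(u,q)\in P$, a
local strategy $c$ admissible for $u$ and a challenge $w$ to $(u,c)$, let
\[
\step(z,c,w)=\bigl(z,\,(a,b),\,(w^+,q')\bigr),
\]
where the automaton, reading $M[u,c,w]$ in state $q$, emits $(a,b)$ and
moves to $q'$. There may be exponentially many local strategies, but there
are only polynomially many steps.

\begin{definition}
A \emph{refutation} consists of a set $W\subseteq P$ containing $z_I$ and a
set $R\subseteq W\times\{0,\dots,2D\}^2\times W$ of labelled edges, subject
to two conditions:
\begin{description}
\item[(answer)] For every $z=(u,q)\in W$ and every $c$ admissible for $u$,
some challenge $w$ to $(u,c)$ satisfies $\step(z,c,w)\in R$.
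\item[(cycle)] On every cycle of $R$, the maximum of at least one of the
two coordinates is odd.
\end{description}
\end{definition}

\begin{theorem}\label{thm:upper}
The instance is unsatisfiable iff it has a refutation. Consequently,
satisfiability of instances is in $\Pi^p_2$.
\end{theorem}

Thus it is unsatisfiability that has short certificates, relative to an
\NP{} oracle. Builder may need more memory, and
Corollary~\ref{cor:parity} bounds how much.

\begin{theorem}\label{thm:small}
A satisfiable instance has a model with at most $4n^2(D+1)^2\,16^D$ states.
Satisfiability can be decided in nondeterministic time polynomial in $2^D$
and the size of the instance.
\end{theorem}

\subsection{From Quantified Boolean Formulas to Game Logic}

A \emph{colouring} is a sequence $\chi=(\chi_1,\dots,\chi_k)$ of
propositional formulas, exactly one of which is true under each valuation.
The \emph{colour} of a state is the index of the one that is true there. We
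write $\chi_{\leq j}$ for $\chi_1\lor\dots\lor\chi_j$.

Let $\rho$ be a game in DNNF that contains no iteration, and let $\rho(X)$
be the modal formula obtained by expanding $\diam\rho X$ along the semantic
clauses. A \emph{round} of $\rho$ follows the rules of the acceptance game
for $\rho(X)$ until $X$ is reached or a player is stuck. In the \emph{loop
game} for $\rho$ and $\chi$, rounds are played one after the other, each
starting at the state where the last one ended. Eloise wins an infinite
play if the colours of the starting states form an even sequence.

To express this game, let $\beta_0=\top?$, and for $1\leq j\leq k$ let
\begin{align*}
\delta_j&=\bigl((\chi_j?\,;\rho)\cup(\neg\chi_j)?\bigr);\beta_{j-1},\\
\beta_j&=\begin{cases}
 (\chi_{\leq j}?\,;\delta_j)^*\,;(\neg\chi_{\leq j})?
   &\text{if $j$ is odd,}\\
 ((\neg\chi_{\leq j})!\,;\delta_j)^\times\,;\chi_{\leq j}!
   &\text{if $j$ is even.}
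\end{cases}
\end{align*}
In both cases $\beta_j$ repeats $\delta_j$ while the colour is at most $j$.
The cases differ in who loses if this goes on forever. We put
$\Loop(\rho,\chi)=\diam{\beta_k}\top$. Since $\beta_{j-1}$ occurs only once
in $\beta_j$, this formula has polynomial length. Its alternation depth is
$k$.

\begin{lemma}\label{lem:loop}
The formula $\Loop(\rho,\chi)$ is true at $s$ iff Eloise wins the loop game
for $\rho$ and $\chi$ from $s$. The same holds for the formula
$\eta_kX_k\cdots\eta_1X_1.\bigvee_j(\chi_j\land\rho(X_j))$, where $\eta_j$
is $\mu$ for odd $j$ and $\nu$ for even $j$.
\end{lemma}

Now let $\psi(\bar x,\bar y)$ be propositional, with
$\bar x=x_1,\dots,x_m$ and $m\geq1$. Using fresh letters
$r_1,\dots,r_{2m-1}$, define a colouring $\chi$ by
$\chi_j=r_j\land\bigwedge_{i<j}\neg r_i$ for $j<2m$ and
$\chi_{2m}=\bigwedge_i\neg r_i$. Let $\chi'$ arise from $\chi$ by exchanging
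the colours $2i-1$ and $2i$, for every $i$. With one atomic game $g$, put
\begin{align*}
\rho_\psi&=\psi?\,;\bigcap_{i=1}^m
 \Bigl((x_i?\,;g\,;\chi_{2i}?)\cup((\neg x_i)?\,;g\,;\chi_{2i-1}?)\Bigr),\\
\Phi_\psi&=\Loop(\rho_\psi,\chi)\land\Loop(g^d,\chi').
\end{align*}
In a round of $\rho_\psi$, Abelard names a variable and the colour of the
next state records its present value. Between them, the two conjuncts
demand that the variable of highest index among those named infinitely
often is recorded infinitely often with each value. Abelard can prevent
this if some assignment to $\bar x$ never occurs, by always naming a
variable on which the current state differs from that assignment.

\begin{proposition}\label{prop:hard}
\begin{enumerate}
\item Suppose that for each $a\in\{0,1\}^m$ an assignment $b_a$ is given
such that $\psi(a,b_a)$ is true. Then $\Phi_\psi$ has a model in which every
state gives $(\bar x,\bar y)$ a value of the form $(a,b_a)$.
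\item In every model of $\Phi_\psi$, each $a\in\{0,1\}^m$ is the value of
$\bar x$ at some state where $\psi$ is true.
\end{enumerate}
In particular, $\Phi_\psi$ is satisfiable iff
$\forall\bar x\,\exists\bar y\,\psi$ is true, and each of its models has at
least $2^m$ states.
\end{proposition}

\subsection{The Classification}

\begin{theorem}\label{thm:main}
The following hold for game logic and for the monotone $\mu$-calculus. The
lower bounds need at most one atomic game.
\begin{enumerate}
\item Satisfiability is $\Pi^p_2$-complete, with or without a global
assumption. Hence validity is $\Sigma^p_2$-complete.
\item With the universal modality, satisfiability is $\Sigma^p_3$-complete.
\item For every constant $C$, these satisfiability problems are
\NP-complete on inputs of length $\ell$ and alternation depth at most
$C\log\ell$.
\item A satisfiable formula of length $\ell$ and alternation depth $k$,
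without the universal modality, has a model with $O(\ell^2)\cdot2^{O(k)}$
states. For every even $k\geq2$ there is a satisfiable formula of length
$k^{O(1)}$ and alternation depth $k$ whose models all have at least
$2^{k/2}$ states.
\end{enumerate}
\end{theorem}

\begin{remark}
One sometimes requires that $S\in\gamma(g)(s)$ and
$\emptyset\notin\gamma(g)(s)$ for all $g$ and $s$. The theorem also holds
for this semantics. The requirement amounts to the global assumption
$\diam g\top\land\diam{g^d}\top$ for each $g$ in the input, and the model
built for Proposition~\ref{prop:hard} satisfies it.
\end{remark}

\section{Conclusion}

We have determined the complexity of satisfiability for game logic and the
monotone $\mu$-calculus. Both bounds rest on the same feature of the
neighbourhood semantics: a modal step ties exactly two plays of the
acceptance game together. Two plays suffice to force exponentially large
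models, yet are few enough for a refutation to have polynomial size.

Two directions seem worth pursuing. The definition of a refutation is in
effect a quantified Boolean formula with one alternation, and it would be
interesting to see whether it leads to a practical decision procedure.
Moreover, the proof of Lemma~\ref{lem:branch} does not depend on the width
being two. This suggests studying other coalgebraic fixpoint logics whose
modal rules involve boundedly many formulas.

\appendix

\section{Proofs from Section~\ref{sec:prelim}}

\begin{proofof}{Proposition~\ref{prop:graph}}
We recall the constructions in order to check the bounds. For a formula
$\phi$ in DNNF we create a vertex $[\phi]$, and for a game $\alpha$ in DNNF
and a given vertex $w$ we create a vertex $[\alpha,w]$. Different
occurrences of a subterm are treated separately.
\begin{itemize}
\item A literal gives a vertex with that label. A conjunction or
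disjunction of $\phi_1$ and $\phi_2$ gives a vertex with that connective
and successors $[\phi_1]$ and $[\phi_2]$.
\item We put $[\diam\alpha\phi]=[\alpha,[\phi]]$ and
$[\alpha;\beta,w]=[\alpha,[\beta,w]]$.
\item The vertices $[g,w]$ and $[g^d,w]$ are labelled $\diam g$ and
$\diam{g^d}$, with successor $w$.
\item The vertices $[\alpha\cup\beta,w]$ and $[\alpha\cap\beta,w]$ are
labelled $\lor$ and $\land$, with successors $[\alpha,w]$ and $[\beta,w]$.
\item The vertices $[\phi?,w]$ and $[\phi!,w]$ are labelled $\land$ and
$\lor$, with successors $[\phi]$ and $w$.
\item Each of $[\alpha^*,w]$ and $[\alpha^\times,w]$ is a vertex $h$, called
a \emph{head}, with successors $w$ and $[\alpha,h]$. Its label is $\lor$
and $\land$, respectively.
\end{itemize}
A head receives the least priority, odd for $^*$ and even for $^\times$,
that is at least the priority of every head nested in it. Other vertices
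receive $0$. Each symbol creates at most one vertex. By induction, a head
of priority $p$ ends an alternating sequence of at least $p$ nested
iterations, so $p\leq k$.

Consider the vertices that an infinite play visits infinitely often, and
the smallest subterm occurrence that created all of them. Only iteration
closes cycles, so this occurrence is an iteration, and by minimality its
head is among these vertices. No edge leaves the part of the graph created
for a test formula, so all other heads among them are nested in this one.
Hence Eloise wins iff the outermost iteration unfolded infinitely often is
of the form $\alpha^\times$. Reading $[\alpha,w]$ as $\diam\alpha\xi$ when
$w$ is read as $\xi$, our game is therefore the evaluation game
of~\cite{HKMV17} with its forced moves contracted. By Theorem~1 of that
paper, Eloise wins the evaluation game for $\phi$ at $s$ iff
$s\in\sem\phi$.

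For the $\mu$-calculus, take the syntax tree with an edge from each
variable to its binder, and regard variables and binders as
$\lor$-vertices with one successor. Assign priorities by alternation depth
as in~\cite{Wil01}, where the resulting game is shown to characterise truth
on Kripke structures. This applies here, since a game model is a Kripke
structure on the disjoint union of $S$ and its powerset, with $\diam g$
read as $\Diamond_g\Box_\ni$ and $\diam{g^d}$ as $\Box_g\Diamond_\ni$.
\end{proofof}

\section{Proofs from Section~\ref{sec:sat}}

\begin{proofof}{Lemma~\ref{lem:tostrategy}}
Take a model of the instance, and by (G1) a positional strategy $f$ that
wins for Eloise from all her winning positions. Builder keeps a state $s_t$
at which both vertices of the current pair $u^t$ are true. He starts with
a state $s_0$ at which $v_I$ is true.

In round $t$ he plays the local strategy $c_t$ that follows $f$ at every
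$\lor$-vertex true at $s_t$, and is arbitrary elsewhere. As $v_A$ is also
true at $s_t$, every vertex of $H(u^t,c_t)$ is true there, and every path
of $\G_{c_t}$ in this set gives a partial $f$-play at $s_t$. So the set has
no complementary literals. It has no cycle of odd priority either, since
repeating that cycle would give an $f$-play that Eloise loses. Thus $c_t$
is admissible.

Let $w^t=(w_1,w_2)$ be Refuter's challenge, with labels $\diam g$ and
$\diam{g^d}$. At $(w_1,s_t)$ the strategy $f$ picks some
$U\in\gamma(g)(s_t)$. Abelard may pick the same $U$ at $(w_2,s_t)$, and $f$
then answers with some $s_{t+1}\in U$. Abelard may in turn pick this state
at $(w_1,U)$. So for both $j$ a partial $f$-play leads from $(w_j,s_t)$ to
$(w_j^+,s_{t+1})$, and Builder continues with $s_{t+1}$.

Builder is thus never stuck. Suppose that an infinite play produces a word
$M_0M_1\cdots$ with an odd trace $i_0i_1\cdots$. For all large $t$ the entry
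$M_t(i_t,i_{t+1})$ is less than $D$, so it is the priority of a path in
$\G_{c_t}$ from $u^t_{i_t}$ to $w^t_{i_{t+1}}$. Joining these paths by the
modal moves just described gives an odd $f$-play from a winning position,
which is impossible.
\end{proofof}

The next proof uses the following property of bounded sequences:
\begin{equation}\label{eq:reward}
\text{if $(p_t)$ is odd and $q_t\preceq p_t$ for all $t$, then $(q_t)$ is
odd.}
\end{equation}
Indeed, let $k=\limsup p_t$. Infinitely often $q_t\preceq k$, which means
that $q_t$ is odd and at least $k$. An even $q_t$ satisfies $q_t\leq p_t$,
and so is less than $k$ when $t$ is large.

\begin{proofof}{Lemma~\ref{lem:tomodel}}
Write $H^x=H(u^x,c^x)$. Make $p$ true at $x$ iff some vertex of $H^x$ is
labelled $p$. For $w_1\in H^x$ labelled $\diam g$, put
\[
N(x,w_1)=\{x\cdot(w_1,w_2)\mid w_2\in H^x,\ L(w_2)=\diam{g^d}\}.
\]
Let $\gamma(g)(x)$ consist of the subsets of $X$ that include one of these
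sets. We show that Eloise wins from $(v,x)$ whenever $v\in H^x$. This makes
$v_A$ true everywhere and $v_I$ true at the root.

At a $\lor$-vertex she follows $c^x$. At a vertex $w_1$ labelled $\diam g$
she plays $N(x,w_1)$. At a vertex $w_2$ labelled $\diam{g^d}$, any
neighbourhood that Abelard picks includes some $N(x,w_1)$ with $w_1$
labelled $\diam g$, and she answers with $x\cdot(w_1,w_2)$. In both modal
cases, unless Abelard is stuck, the play passes from $(w_j,x)$ to
$(w_j^+,x\cdot w)$ for some challenge $w$ and some $j$. Hence the condition
$v\in H^x$ is maintained. By admissibility all literals in $H^x$ are true
at $x$, so Eloise is never stuck.

Consider an infinite play. If it has finitely many modal moves, it
eventually stays in $\G_{c^x}$ at a single $x$. The vertices it visits
infinitely often are those of a cycle in $H^x$, and Eloise wins by
admissibility. Otherwise the play determines a path $x_0x_1\cdots$ in the
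tableau, with $x_{t+1}=x_t\cdot w^t$, which spells a word $M_0M_1\cdots$.
Let $i_{t+1}$ be such that the play leaves $x_t$ through the vertex
$w^t_{i_{t+1}}$. For $t\geq1$, the part of the play at $x_t$ is a path in
$\G_{c^{x_t}}$ from $u^{x_t}_{i_t}$ to $w^t_{i_{t+1}}$. Its priority $p_t$
therefore satisfies $M_t(i_t,i_{t+1})\preceq p_t$. If Eloise lost, then
$(p_t)$ would be odd, and by~\eqref{eq:reward} the word would have an odd
trace. This is excluded because the tableau is good.
\end{proofof}

\section{Proofs from Section~\ref{sec:traces}}

If $p$ erases $q$, then every $p'\geq p$ erases every $q'\leq q$. So if
$\sigma$ is a non-empty path of priority $m$ that starts where $\pi$ ends,
then before padding we have
\begin{equation}\label{eq:key}
\key(\pi\sigma)=\kappa\cdot\key(\sigma),
\end{equation}
where $\kappa$ consists of the marks of $\key(\pi)$ whose priorities $m$
does not erase. These form an initial segment of $\key(\pi)$.

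\begin{proofof}{Lemma~\ref{lem:branch}}
An odd branch without its first edge is an odd trace. Conversely, take an
odd trace with nodes $y_t=(t,i_t)$ and limit superior $k$. Choose $t_0$ so
that all its edges from $y_{t_0}$ onwards have priority at most $k$.

For a key $\kappa$, let $\kappa|k$ be the result of replacing all marks of
priority less than $k$ by blanks. We claim that $\kappa\prec\kappa'$ implies
$\kappa|k\preceq\kappa'|k$. The replaced marks and the blank form an
interval $I$ of the order $\prec$. Consider the first place at which
$\kappa$ and $\kappa'$ differ. If both entries there are in $I$, then so are
all later entries, and the truncations are equal. Otherwise the truncations
first differ at the same place, and in the same direction. This proves the
claim.

Put $\lambda_t=\key(\pi_{y_t})|k$. Let $t\geq t_0$, and let $e$ be the edge
from $y_t$ to $y_{t+1}$. By the choice of $\pi_{y_{t+1}}$ and the claim,
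\[
\lambda_{t+1}\preceq\key(\pi_{y_t}e)|k.
\]
As $k$ is odd, the priority of $e$ erases no priority that is at least $k$.
If $e$ has priority less than $k$, the right-hand side is thus $\lambda_t$.
If $e$ has priority $k$, it is $\lambda_t$ with the first blank replaced by
$(k,y_{t+1})$, which is strictly smaller. Hence $(\lambda_t)_{t\geq t_0}$
never increases, and decreases infinitely often.

The marks and the blank are well-ordered by $\prec$. Once the first $r$
entries of $\lambda_t$ have become constant, the next entry cannot increase
and so becomes constant too. The $\lambda_t$ therefore converge entry by
entry. The limit contains no blank, since otherwise $\lambda_t$ itself
would become constant. Write the limit as $(p_0,z_0)(p_1,z_1)\cdots$.

Every finite prefix of the limit is a prefix of the key of a chosen path.
So for each $r$, the node $z_r$ is a proper ancestor of $z_{r+1}$ in $T$,
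the edge of $T$ into $z_r$ has priority $p_r$, and no priority on the path
of $T$ from $z_r$ to $z_{r+1}$ erases $p_r$. In particular
$p_{r+1}\leq p_r$, so $p_r$ is eventually equal to some $p$. Since $p$ does
not erase itself, it is odd. The priorities on the branch through the nodes
$z_r$ have limit superior $p$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:peak}}
Let $\sigma$ and $\sigma'$ have distinct peaks $(m,y)$ and $(m',y')$. We
show that $\key(\pi\sigma)$ and $\key(\pi\sigma')$ are ordered in the same
way as these peaks. This statement is symmetric, so we may assume
$m\geq m'$. With $\kappa$ as in~\eqref{eq:key}, $\key(\pi\sigma)$ begins
with $\kappa\,(m,y)$.

If $m=m'$, then $\key(\pi\sigma')$ begins with $\kappa\,(m',y')$, and we
are done. If $m>m'$, it begins with $\kappa\,(q,z)$, where $(q,z)$ is either
$(m',y')$ or a mark of $\key(\pi)$ whose priority $m$ erases. For odd $m$
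this gives $q<m$, so $(m,y)$ lies below both $(q,z)$ and $(m',y')$. For even
$m$, either $q<m$, or $q=m$ and $z$ is a node of $\pi$, whence $z<y$. Then
$(m,y)$ lies above both $(q,z)$ and $(m',y')$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:automaton}}
After $t$ matrices have been read, write $\pi_{(t,i)}=\pi\sigma_i$ for
$i=1,2$, where the \emph{trunk} $\pi$ is the longest common prefix. The two
\emph{arms} $\sigma_1$ and $\sigma_2$ are non-empty. As $T$ is a tree, they
share only their starting point, so their first edges lead to the two nodes
$(t',1)$ and $(t',2)$ for some $t'$. We call the arm through $(t',1)$ the
\emph{left} arm and the other the \emph{right} arm. Let
$\peak(\sigma_i)=(m_i,y_i)$, and note that $y_1\neq y_2$. The state of the
automaton consists of
\begin{itemize}
\item the priorities $m_1$ and $m_2$,
\item a bit that tells whether $y_1<y_2$, and
\item the index $i$ for which $\sigma_i$ is the left arm.
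\end{itemize}
There are $4(D+1)^2$ states. Initially $m_1=m_2=0$, $y_1<y_2$, and
$\sigma_1$ is left.

We check that the state and $M_t$ determine the next edges of $T$. We have
\[
\peak(\sigma_ie^t_{ij})=\begin{cases}
 \bigl(M_t(i,j),(t+1,j)\bigr)&\text{if $M_t(i,j)$ erases $m_i$,}\\
 (m_i,y_i)&\text{otherwise.}
\end{cases}
\]
The order of the four nodes that occur here is known, because
$y_1,y_2<(t+1,1)<(t+1,2)$. So for each $j$ we can compare the peaks of
$\sigma_1e^t_{1j}$ and $\sigma_2e^t_{2j}$. If they differ,
Lemma~\ref{lem:peak} tells us which path to $(t+1,j)$ is chosen. If they are
equal, their node is $(t+1,j)$, and the keys of $\sigma_1e^t_{1j}$ and
$\sigma_2e^t_{2j}$ both consist of this single mark. By~\eqref{eq:key} the
two candidates then have the same key, and the first is chosen. In all
cases we obtain the parent $(t,f(j))$ of $(t+1,j)$ in $T$. There are two
kinds of transition.
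\begin{description}
\item[Case] $f(1)\neq f(2)$. The trunk is unchanged, and the new arms are
$\sigma_{f(j)}e^t_{f(j)j}$ for $j=1,2$. The displayed equation gives the
priorities of their peaks and the order of the nodes of these peaks. The
new left arm is the one that extends the old left arm. The automaton emits
the priorities of the edges added to the left and to the right arm, in this
order.
\item[Case] $f(1)=f(2)=i$. We call this a \emph{fork}. The new trunk is
$\pi\sigma_i$, and the new arms are the single edges $e^t_{i1}$ and
$e^t_{i2}$, which determines the new state. The automaton emits
$(D+m_i,D+m_i)$.
\end{description}
Both can be computed in polynomial time.

Every infinite branch of $T$ extends one of the two current paths at each
time. If there are finitely many forks, the infinite branches are therefore
exactly the final trunk followed by the limit of the left arms or of the
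right arms. Up to finite prefixes, their priorities are the two emitted
sequences. If there are infinitely many forks, the only infinite branch is
the limit of the trunks. It is the concatenation of the arms that join the
trunk at forks, so its limit superior $k$ is that of the numbers $m_i$ used
at forks. All other transitions emit numbers that are at most $D$. Hence
both emitted sequences have limit superior $D+k$, which has the parity of
$k$.

In either case $T$ has no odd branch iff both emitted sequences are even.
Lemma~\ref{lem:branch} completes the proof.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:parity}}
We feed the output of Theorem~\ref{thm:automaton} into a second automaton.
An \emph{event} is a pair $(i,k)$ with $i\in\{1,2\}$ and $1\leq k\leq2D$. It
\emph{occurs} when coordinate $i$ of the current pair is at least $k$. A
state of the second automaton is a list of all events in which $(i,k)$
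always precedes $(i,k+1)$. There are $\binom{4D}{2D}\leq16^D$ such lists,
and any of them can serve as the initial state.

On reading a pair, let $h$ be the last place in the list that holds an
occurring event, or $0$ if no event occurs. Suppose that the first $h$
places hold $a$ events of coordinate $1$ and $b$ events of coordinate $2$.
Emit $2h$ if $a$ and $b$ are both even, and $2h+1$ otherwise. Then move the
occurring events to the front, keeping their order. The result is again a
state, since $(i,k)$ occurs whenever $(i,k+1)$ does.

Let $a^*$ and $b^*$ be the limits superior of the two input sequences. The
events that occur infinitely often are the $(1,k)$ with $k\leq a^*$ and the
$(2,k)$ with $k\leq b^*$. Eventually no other event occurs, and these fill
the first $a^*+b^*$ places. From then on $h\leq a^*+b^*$. Equality holds
infinitely often: this is clear if $a^*+b^*=0$, and otherwise the event in
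the last of these places stays there until it occurs. At those times
$(a,b)=(a^*,b^*)$. So the output is even iff $a^*$ and $b^*$ are both even.
\end{proofof}

\section{Proofs from Section~\ref{sec:complexity}}

\begin{proofof}{Theorem~\ref{thm:upper}}
Define a finite double parity game with Builder as first player. He moves
from $z=(u,q)\in P$ to $(z,c)$, where $c$ is admissible for $u$. Refuter
moves on to $(z,c,w)$, where $w$ is a challenge to $(u,c)$. If
$\step(z,c,w)=(z,(a,b),z')$, then this position has priorities $(a,b)$ and
the single successor $z'$. All other positions have priorities $(0,0)$. The
automaton is deterministic, so plays from $z_I$ correspond bijectively to
plays of the satisfiability game. By Theorems~\ref{thm:adequacy}
and~\ref{thm:automaton}, Builder wins from $z_I$ iff the instance is
satisfiable.

Given a refutation, Refuter can keep all steps in $R$, by (answer). In an
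infinite play the steps taken infinitely often are exactly the edges of
some cycle of $R$. She therefore wins, by (cycle), and the instance is
unsatisfiable.

Conversely, let the instance be unsatisfiable. By (G2), Refuter has a
positional strategy $f$ that wins from $z_I$. Let $W$ consist of the
elements of $P$ that occur in $f$-plays from $z_I$. For $z\in W$ and
admissible $c$, the position $(z,c)$ also occurs in such a play, so $f$
provides a challenge $f(z,c)$. Let $R$ consist of all the resulting steps
$\step(z,c,f(z,c))$. Then (answer) holds. Given a cycle of $R$, Builder can
steer an $f$-play to its first position. Because $f$ is positional, he can
then go round the cycle forever, by playing for each edge a local strategy
that put it into $R$. Refuter wins this play, which proves (cycle).

Finally, $|P|=4n^2(D+1)^2$ and $D\leq n+2$, so $(W,R)$ has polynomial size.
Condition (cycle) is decidable in polynomial time, by applying (G3) to each
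pair of even numbers. Condition (answer) quantifies universally over local
strategies, which have polynomial size. For each of them it can be checked
in polynomial time, as there are at most $n^2$ challenges. Hence
unsatisfiability is in $\Sigma^p_2$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:small}}
Form the same product game with the automaton of
Corollary~\ref{cor:parity}. This is a parity game in which Builder chooses
local strategies at no more than $N=4n^2(D+1)^2\,16^D$ positions. If the
instance is satisfiable, he has a positional winning strategy by (G1).
Those of the $N$ positions that are reachable under this strategy form a
tableau. Every infinite path in it is a tail of a play won by Builder, so
the tableau is good. Lemma~\ref{lem:tomodel} now gives a model with at most
$N$ states.

To decide satisfiability, guess a local strategy for each of the $N$
positions. Compute the positions reachable under all challenges, and check
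that their local strategies are admissible. Using (G3), check that no cycle
among them has odd priority. These checks succeed iff the guessed strategy
is winning, and take time polynomial in $N$ and the size of the instance.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:loop}}
Consider the syntax graph of $\Loop(\rho,\chi)$ from the proof of
Proposition~\ref{prop:graph}. The head $h_j$ of the outer iteration of
$\beta_j$ has priority $j$.

Outside the copies of $\rho$, every choice is governed by a propositional
test. At $h_j$ with $j$ odd, Eloise must enter $\delta_j$ if the colour is
at most $j$ and leave $\beta_j$ otherwise, or else Abelard moves to a false
test formula. When she chooses correctly, he loses by moving to the test
formula. For even $j$ the same holds with the players, and truth and
falsity, exchanged. In the same way, $\delta_j$ must enter its copy of
$\rho$ if the colour is $j$ and skip it otherwise, and $\beta_0$ does
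nothing. Deleting these losing moves does not change the winner, and leaves
no choice outside the copies of $\rho$.

The play starts at $h_k$ and descends to $h_j$, where $j$ is the colour of
$s$. It then performs a round of $\rho$ in $\delta_j$. Suppose that a round
in $\delta_j$ ends at a state of colour $j'$. The play continues at
$h_{j-1}$, or at $h_1$ if $j=1$. From a head $h_i$ it descends to $h_{i-1}$
if $i>j'$, and ascends to $h_{i+1}$ if $i<j'$. On reaching $h_{j'}$ it
performs the next round, in $\delta_{j'}$. So the remaining plays are those
of the loop game. Between the two rounds the priority $j'$ is seen, and
none above $\max(j,j')$. The priorities of an infinite play therefore have
the same limit superior as its colours.

For the $\mu$-calculus formula, Eloise must pick the disjunct given by the
current colour $j$. A round of $\rho$ follows, after which $X_j$ is
unfolded. She wins an infinite play iff the outermost variable unfolded
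infinitely often is bound by $\nu$, that is, iff the sequence of colours is
even.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:hard}}
We use Lemma~\ref{lem:loop} throughout. Colours refer to $\chi$ unless
stated otherwise.

(1) The states are the pairs $(a,j)$ with $a\in\{0,1\}^m$ and
$1\leq j\leq2m$. At $(a,j)$ the letters $(\bar x,\bar y)$ have the value
$(a,b_a)$, and the colour is $j$. For $1\leq i\leq m$, the \emph{$i$-th
successor} of $(a,j)$ is $(a',2i-1+a_i)$, where $a'$ is $a$ with bit $i$
flipped. The neighbourhoods of a state are the sets that contain one of its
successors.

When Abelard chooses $i$ in $\rho_\psi$, Eloise takes the alternative that
matches $a_i$ and plays the singleton of the $i$-th successor. All tests
that she meets are then true. In $g^d$ she picks a successor from the
neighbourhood that Abelard offers. In both loop games she is never stuck,
and an infinite play moves along successors. Let $i$ be the largest bit
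that is flipped infinitely often. It is flipped infinitely often in each
direction, so both colours $2i-1$ and $2i$ occur infinitely often, and no
larger colour does. The limit superior is thus $2i$ under both $\chi$ and
$\chi'$. Hence $\Phi_\psi$ is true at every state.

(2) Let $\Phi_\psi$ be true at $s_0$, and let $f$ and $f'$ be winning
strategies for Eloise from $s_0$ in the loop games of its first and second
conjunct. Every test reached in an $f$-play is true, since Abelard could
otherwise move to it and win. Suppose that $\bar x$ has the value $a$ at no
state where $\psi$ is true. We build an $f$-play and an $f'$-play whose
rounds start at the same states $s_0,s_1,\dots$.

Suppose both plays have reached $s_t$. Then $\psi$ is true at $s_t$, so some
$x_i$ has the value $1-a_i$ there. In the first play Abelard chooses such an
$i$. The strategy $f$ must take the matching alternative, and then picks
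some $U\in\gamma(g)(s_t)$. In the second play Abelard picks this $U$, and
$f'$ answers with some $s_{t+1}\in U$. Abelard picks the same state in the
first play. The last test of the round shows that $s_{t+1}$ has colour
$2i-a_i$. Its colour under $\chi'$ is thus $2i-1+a_i$.

Now let $i$ be the largest index chosen infinitely often. The colours that
decide the two plays have limits superior $2i-a_i$ and $2i-1+a_i$. One of
these numbers is odd, so one of $f$ and $f'$ is not winning, a
contradiction.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
The formula $\Phi_\psi$ is computable in polynomial time. So is its
$\mu$-calculus version from Lemma~\ref{lem:loop}, because $\rho_\psi(X)$ is
just
\[
\psi\land\bigwedge_i\Bigl(\bigl(x_i\land\diam g(\chi_{2i}\land X)\bigr)
 \lor\bigl(\neg x_i\land\diam g(\chi_{2i-1}\land X)\bigr)\Bigr).
\]
Both versions have alternation depth $2m$. What follows applies to either
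logic.

(1) Membership follows from Proposition~\ref{prop:graph} and
Theorem~\ref{thm:upper}. Hardness follows from
Proposition~\ref{prop:hard}, since the truth of sentences
$\forall\bar x\,\exists\bar y\,\psi$ is $\Pi^p_2$-complete.

(2) We use the standard reduction to global assumptions~\cite{GP92,HS20}.
Let $\All\psi_1,\dots,\All\psi_r$ be the universal subformulas of $\phi$.
For $b\in\{0,1\}^r$, let $\xi^b$ arise from $\xi$ by replacing each
outermost $\All\psi_i$ with $\top$ if $b_i=1$ and with $\neg\top$ otherwise.
Put $\theta_b=\bigwedge_{b_i=1}\psi_i^b$. We claim that $\phi$ is
satisfiable iff, for some $b$, the formula $\phi^b$ and each $\neg\psi_i^b$
with $b_i=0$ are separately satisfiable under the assumption $\theta_b$.

From left to right, let $b$ list the truth values of the $\All\psi_i$ in a
model of $\phi$. From right to left, take the disjoint union of the given
models, where $U$ is a neighbourhood of a state in the component $S'$ iff
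$U\cap S'$ was one there. The map $U\mapsto U\cap S'$ commutes with the
modalities, with complements and with arbitrary unions and intersections,
and hence with fixpoints. So formulas without $\All$ keep their truth
values. By induction on the nesting of $\All$, each $\All\psi_i$ has the
value $b_i$ in the union, which is therefore a model of $\phi$. This proves
the claim. Guessing $b$ and using an oracle for (1) places the problem in
$\Sigma^p_3$.

For hardness, take a sentence
$\exists\bar z\,\forall\bar x\,\exists\bar y\,\psi$. Form $\Phi_\psi$ with
$\bar y\bar z$ in the role of $\bar y$, and consider
\[
\Phi_\psi\land\bigwedge_i(\All z_i\lor\All\neg z_i).
\]
The second conjunct says that $\bar z$ has the same value at all states. If
the sentence is true, Proposition~\ref{prop:hard}(1) gives such a model.
Conversely, by Proposition~\ref{prop:hard}(2), the value of $\bar z$ in such
a model witnesses the sentence.

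(3) Here $D=O(\log\ell)$, so the procedure of Theorem~\ref{thm:small} runs
in nondeterministic time polynomial in $\ell$. With the universal modality
we guess $b$ and run it at most $r+1$ times, on formulas whose alternation
depth is no larger than that of $\phi$. Hardness is inherited from
propositional logic.

(4) The upper bound follows from Proposition~\ref{prop:graph} and
Theorem~\ref{thm:small}. For the lower bound, apply
Proposition~\ref{prop:hard} with $m=k/2$ and $\psi=x_1\lor\neg x_1$.
\end{proofof}

\end{document}
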